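# A short proof of order–disorder coexistence in the continuum Potts model

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Masi, Merola, Presutti and Vignaud proved that the continuum Potts model with $S\ge3$ spins and a Kac potential of long finite range has exactly $S+1$ translation-invariant pure phases at a suitable chemical potential. We give a short, self-contained proof of their full theorem. It uses no cluster expansion, truncated contour weights or restricted ensembles. The Peierls bound comes from an entropy inequality and a continuity argument in the Kac parameter. Uniqueness within each phase comes from integration by parts and a first-moment coupling argument.

## 1. Introduction

Fix $d\ge2$, $S\ge3$ and $\beta>0$. Let $J$ be an even $C^1$ probability density on $\mathbb R^d$ supported in the unit ball, and put $J_\gamma(r)=\gamma^dJ(\gamma r)$. A configuration $q$ of particles $(r_i,s_i)\in\mathbb R^d\times\{1,\dots,S\}$ has energy
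$$\tfrac12\sum_{i\ne j}(J_\gamma*J_\gamma)(r_i-r_j)\mathbf 1_{s_i\ne s_j}-\lambda|q| .$$
The mean-field free energy is
$$\tfrac12\sum_{s\ne s'}\rho_s\rho_{s'}-\lambda\sum_s\rho_s+\beta^{-1}\sum_s\rho_s(\log\rho_s-1).$$
At one value $\lambda=\lambda_\beta$ it has $S+1$ minimizers (Lemma 1). The uniform one gets index $0$, and the one in which spin $k$ dominates gets index $k$.

**Theorem** ([1, Theorem 1.1]). *For all sufficiently small $\gamma$ there are $\lambda_{\beta,\gamma}=\lambda_\beta+O(\gamma^{1/2})$ and distinct DLR measures $\mu^0,\dots,\mu^S$ at $(\beta,\lambda_{\beta,\gamma})$ such that:*

1. *each $\mu^k$ is translation invariant, extremal and tail trivial;*
2. *every translation-invariant DLR measure is a convex combination of the $\mu^k$;*
3. *as $\gamma\to0$, the spin densities of $\mu^k$ converge to the $k$-th mean-field minimizer;*
4. *$\mu^0$ is invariant under all permutations of the spins, and $\mu^k$, $k\ge1$, under those fixing $k$.*

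### Previous work

The mean-field model was analysed in [6]. Coexistence of the $S$ ordered phases at high activity is due to Georgii and Häggström [7].

The only proof of the Theorem that I know occupies the two papers [1, 2] and also draws on several chapters of [3]. It follows the Pirogov–Sinai scheme of Lebowitz, Mazel and Presutti [4]. It first proves exponential decay of correlations in restricted ensembles with contour weights, uniformly along an interpolation of Hamiltonians. This controls surface corrections to the pressure, which in turn give the Peierls bound.

Reflection positivity gives shorter proofs for special interactions [8, 9], but is not available for a general $J$. The results [10, 11] concern lattice Potts models and saturated interactions, and do not cover the Theorem.

### What is new

The statement is that of [1]. The proof is new in three respects.

* The surface estimate follows from Shearer's entropy inequality [12], with no decay of correlations (Lemma 5).
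* That estimate assumes coexistence on a torus, and the resulting Peierls bound improves the assumption. Continuity in $\gamma$ on a fixed torus then removes the assumption (Proposition 8).
* Uniqueness is needed only afterwards, for the original model. A crude local mixing bound suffices (Lemma 11 and Proposition 12).

The exponential decay obtained along the way in [1, 2] is not part of the Theorem. It is neither used nor proved here.

Several ingredients are adapted from earlier work: coarse graining [5], the splitting of the free energy in Lemma 2 [4], the passage from torus bounds to all invariant states [13], concentration through an approximate mean-field equation [14], disagreement couplings [15], and greedy lattice animals [16]. Shearer's inequality is used in a different Peierls argument in [17].

We use three standard facts.

**(F1)** Relative entropy $\operatorname{Ent}$ is jointly convex and obeys the chain rule. If $\mu\propto e^{-H}\pi$ are probability measures, then
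$$\nu(H)+\operatorname{Ent}(\nu|\pi)=-\log\pi(e^{-H})+\operatorname{Ent}(\nu|\mu).$$

**(F2)** A DLR measure is extremal if and only if it is tail trivial. Every $\mathbb Z^d$-invariant DLR measure is a mixture of $\mathbb Z^d$-ergodic DLR measures [18, Chapters 7 and 14].

**(F3)** Call sites of $\mathbb Z^d$ adjacent if their sup-distance is $1$. If $d\ge2$ and $G$ is finite and connected, then the neighbours of $G$ in the infinite component of $G^c$ form a connected set [19].

## 2. Rescaling and mean field

Multiply all positions by $\gamma/2$ and replace $J$ by $2^dJ(2\,\cdot)$. Then $V=J*J$ is $C^2$ and has range at most $1$. Put
$$N=(2/\gamma)^d/\beta,\qquad z=\beta e^{\beta\lambda},\qquad \sigma=\frac1N\sum_i\delta_{(r_i,s_i)} .$$
Let $M$ be the matrix $M_{ss'}=\mathbf 1_{s\ne s'}$, and let $K$ be the operator with kernel $M_{ss'}V(r-r')$. The Gibbs weight becomes
$$e^{-\frac N2\langle\sigma,K\sigma\rangle}\,\Pi(dq),\qquad \Pi=\sum_n\frac{(Nz)^n}{n!}\,d\alpha_1\cdots d\alpha_n .$$
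Here $\alpha=(r,s)$, and integrals over $\alpha$ include the sum over spins. Densities of $\sigma$ are $\beta$ times the original densities. Up to a constant factor, the mean-field free energy is
$$F_z(\rho)=\tfrac12\rho\cdot M\rho+\sum_s\rho_s\big(\log(\rho_s/z)-1\big).$$
Write $|\rho|_1=\sum_s\rho_s$. The next lemma is known [2, 6]; we prove it for completeness.

**Lemma 1.** *There is a unique $z_0$ at which $F_z$ has both a uniform and a non-uniform minimizer. The minimizers of $F_{z_0}$ are $\rho^0=(a,\dots,a)$ and the permutations $\rho^1,\dots,\rho^S$ of a vector $(c,b,\dots,b)$ with $c>b$. Their Hessians are positive definite, and $|\rho^0|_1<|\rho^1|_1$.*

*Proof.* Minimizers exist, have positive coordinates, and satisfy
$$\log\rho_s-\rho_s=\log z-|\rho|_1 .$$
The unique uniform solution has $\log a+(S-1)a=\log z$. Averaging over $s$ and using strict concavity of $\log$ shows that every other solution has $|\rho|_1>Sa$.

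The Hessian is $\operatorname{diag}(1/\rho_s-1)+\mathbf 1\mathbf 1^{T}$, so at most one coordinate of a minimizer exceeds $1$. Hence a non-uniform minimizer is a permutation of $(c,b,\dots,b)$ with $b<1<c$. Such critical points are parametrized by $t=c-b=\log(c/b)>0$:
$$b=\frac t{e^t-1},\qquad c=b+t,\qquad \log z=\ell(t):=\log c+(S-1)b .$$
We have $\ell(0+)=S-1$, $\ell(\infty)=\infty$, and
$$t\ell'(t)=1-b-(S-1)b(c-1)=\frac1{(e^t-1)^2}\sum_{n\ge3}\big[2^n-2-n-(S-1)n(n-2)\big]\frac{t^n}{n!}.$$
The ratio $(2^n-2-n)/(n(n-2))$ increases from $1$ to $\infty$, so the coefficients change sign exactly once. Thus $\ell'<0$ on an interval $(0,t_*)$ and $\ell'>0$ on $(t_*,\infty)$.

Let $f(t)=F_z(c,b,\dots,b)-F_z(a,\dots,a)$ at $z=e^{\ell(t)}$. Then $f(0+)=0$ and
$$f'=-\big(c+(S-1)b-Sa\big)\,\ell'.$$
So $f$ is positive on $(0,t_*]$ and strictly decreasing afterwards. In particular, non-uniform minimizers have $t>t_*$.

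Take $t_1>t_*$ with $\ell(t_1)=S-1$, so that $a=1$. The uniform point is then not a minimizer: along $(S-1,-1,\dots,-1)$ its second derivative vanishes and its third does not. Hence $f(t_1)<0$, and $f$ has a unique zero $t_0\in(t_*,t_1)$. This gives $z_0=e^{\ell(t_0)}$ and the list of minimizers.

At $z_0$ we have $a<1$, so the Hessian at $\rho^0$ is positive definite. The Hessian at $\rho^1$ has at least $S-1$ positive eigenvalues, since $b<1$. Its determinant is
$$(1/b-1)^{S-1}\,\frac{t_0\ell'(t_0)}{c(1-b)}>0 .\qquad\square$$

### Conventions

Write $z=z_0e^h$, $F=F_{z_0}$, $F_*=\min F$ and $I(\rho)=F(\rho)-\frac12\rho\cdot M\rho$. From now on $c,C$ denote positive constants depending only on $d,S,J$, and $N$ exceeds a sufficiently large constant $N_0$ of this kind. Put
$$\varepsilon=N^{-1/(2d)},\qquad\theta=\varepsilon^{1/10},\qquad p=e^{-\sqrt N}.$$

We identify a *site* $x\in\mathbb Z^d$ with the box $x+[0,1)^d$, and a set of sites with the union of its boxes. Adjacency is as in (F3). The set of sites within sup-distance $n$ of $A$ is $A^{+n}$. Put $A^+=A^{+1}$ and $\partial A=A^+\setminus A$. A set used as a subscript denotes restriction. We write $T$ for a torus of integer side $L\ge10$.

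In each finite-volume Gibbs measure below, adding a particle at $\alpha$ multiplies the weight by $Ng(\alpha,q)$ for some $g\le C$. For the model itself, $g=ze^{-K\sigma}$. Relabelling particles gives the Georgii–Nguyen–Zessin identity
$$\mathbb E\int f(\alpha,q)\,\sigma(d\alpha)=\mathbb E\int f(\alpha,q\cup\alpha)\,g(\alpha,q)\,d\alpha .\tag{1}$$
By iteration, the $n$-th factorial moment of the number of particles in a box is at most $(CN)^n$. So **each moment of the $\sigma$-mass of a box is bounded**, uniformly in $N$, the volume and the boundary condition.

## 3. Coarse graining

Divide each box into cubic cells of side $1/\lceil1/\varepsilon\rceil$. Let $\bar\sigma$ be the $\mathbb R^S$-valued density obtained by averaging $\sigma$ over cells. With square roots taken coordinatewise, define
$$e_x=e_x(\sigma)=\min\Big\{c_0,\ \min_k\int_{x^+}\big|\sqrt{\bar\sigma}-\sqrt{\rho^k}\big|^2\Big\}.$$
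Here $c_0>0$ is fixed so that $c_0\le|\rho^0|_1$ and $4c_0\le|\sqrt{\rho^j}-\sqrt{\rho^k}|^2$ for $j\ne k$.

If $e_x<c_0$, the minimizing $k$ is unique, and we call it the *label* of $x$. Adjacent labelled sites have the same label. If $x^+$ contains an empty box, then $e_x=c_0$.

For a signed measure $\xi$, let $\|\xi\|_x$ be the supremum of $\int_xf\,d\xi$ over functions $f$ on the box $x$ that are bounded by $1$ and $1$-Lipschitz in position. Since $V$ is $C^2$,
$$\|K\xi_y\|_\infty\le C\|\xi\|_y,\qquad|\langle\xi'_x,K\xi_y\rangle|\le C\|\xi'\|_x\|\xi\|_y .\tag{2}$$
The last pairing vanishes unless $y\in x^+$. Also, $\|\sigma-\bar\sigma\|_y$ is at most $C\varepsilon$ times the mass of the box $y$. By Cauchy–Schwarz, therefore,
$$x\text{ has label }k,\ \ y\in x^+\quad\Longrightarrow\quad\|\sigma-\rho^k\|_y\le C(\sqrt{e_x}+\varepsilon).\tag{3}$$

**Lemma 2.** *There is a constant $c_1>0$ such that every density $\varrho\ge0$ on $T$ that is constant on cells satisfies*
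$$\mathcal F(\varrho):=\tfrac12\langle\varrho,K\varrho\rangle+\int_TI(\varrho)-F_*|T|\ \ge\ c_1\sum_xe_x(\varrho).$$

*Proof.* Put $u=J*\varrho$ and $\psi=\sqrt\varrho$. Then
$$\mathcal F=\int\big(F(u)-F_*\big)+\int\big(J*I(\varrho)-I(u)\big).$$
By Lemma 1 and the superlinear growth of $F$, the first integrand at $r$ is at least $c|\sqrt{u(r)}-\sqrt{\rho^{k(r)}}|^2$ for some $k(r)$. Since $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$, the second is at least $\int J(r-r')|\psi(r')-\sqrt{u(r)}|^2dr'$. Hence
$$\iint J(r-r')\big|\psi(r')-\sqrt{\rho^{k(r)}}\big|^2\,dr\,dr'\le C\mathcal F .$$
Writing $\omega(v)=\|\psi(\cdot+v)-\psi\|_2$, we deduce
$$\int\min_k\big|\psi-\sqrt{\rho^k}\big|^2\le C\mathcal F,\qquad\int V(v)\,\omega(v)^2\,dv\le C\mathcal F .$$

Now $V$ is bounded below near $0$, and $\omega(v)\le\omega(v')+\omega(v-v')$. Averaging over small $v'$ gives $\omega(v)^2\le C\mathcal F$ for small $v$. Subadditivity extends this to $|v|_\infty\le2$. Finally, for $r$ in the box $x$,
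$$e_x\le2\int_{x^+}|\psi(r')-\psi(r)|^2dr'+2\cdot3^d\min_k\big|\psi(r)-\sqrt{\rho^k}\big|^2 .$$
Integrate over $r$ and sum over $x$. $\square$

Let $\Gamma\subset T$. Let $\chi$ be a density that vanishes on $\Gamma$ and equals one of the $\rho^k$ on each remaining box. Define a measure on configurations in $\Gamma$ by
$$w^\chi_\Gamma=\exp\Big\{-N\Big[\tfrac12\langle\sigma_\Gamma+\chi,K(\sigma_\Gamma+\chi)\rangle+\int_{\Gamma^c}I(\chi)-F_*|T|\Big]\Big\}\,\Pi_\Gamma .$$
For $\Gamma=T$ we write $w_T$. This is a multiple of the torus Gibbs measure, and we call its total mass $Z$.

**Lemma 3.** *For $|h|\le1$,*
$$\int\exp\Big\{c_1N\sum_{x\in T}e_x(\sigma_\Gamma+\chi)\Big\}\,dw_\Gamma^\chi\le e^{C(\varepsilon+|h|)N|\Gamma|}.$$

*Proof.* For a large constant $C_0$, the configurations in one box with more than $C_0N$ particles have $\Pi$-mass at most $1$, which is the mass of the empty configuration. Emptying a box does not raise the energy and does not lower any $e_x$. So, at the cost of a factor $2^{|\Gamma|}$, we may assume that each box has at most $C_0N$ particles.

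By (2), replacing $\sigma$ by $\bar\sigma$ in the energy then changes the exponent by at most $C\varepsilon N|\Gamma|$. Since $n!\ge(n/e)^n$, the $\Pi$-mass of a given value of $\bar\sigma_\Gamma$ is at most
$$\exp\Big\{-N\int_\Gamma I(\bar\sigma)+C|h|N|\Gamma|\Big\}.$$
There are at most $e^{C|\Gamma|\sqrt N\log N}\le e^{C\varepsilon N|\Gamma|}$ such values. Apply Lemma 2 to $\bar\sigma_\Gamma+\chi$. $\square$

### Two exact identities

Let $\pi^k$ be the Poisson process of intensity $N\rho^k$, and put $\xi=\sigma-\rho^k$. Define
$$H^k_\Lambda=\tfrac N2\langle\xi_\Lambda,K\xi_\Lambda\rangle-h|q_\Lambda|,\qquad Z^k(\Lambda)=\pi^k\big(e^{-H^k_\Lambda}\big),\qquad X^k(\Lambda)=\langle\xi_\Lambda,K\xi_{\Lambda^c}\rangle .$$
The mean-field equation $\rho^k=z_0e^{-M\rho^k}$ gives
$$\exp\big\{-N\big[\langle\xi_\Lambda,M\rho^k\rangle-I(\rho^k)|\Lambda|\big]\big\}\,\Pi_\Lambda=e^{h|q_\Lambda|}\pi^k_\Lambda .$$
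Expanding the quadratic form therefore yields two identities. First,
$$w^\chi_\Lambda=e^{-H^k_\Lambda}\pi^k_\Lambda\qquad\text{if }\chi=\rho^k\text{ on }\Lambda^c.\tag{4}$$
Second, partition $T$ into $\Gamma,\Lambda_0,\dots,\Lambda_S$ with no two of the $\Lambda_k$ adjacent, and let $\chi=\rho^k$ on $\Lambda_k$. Then
$$w_T=e^{-N\sum_kX^k(\Lambda_k)}\ w_\Gamma^\chi\otimes\bigotimes_ke^{-H^k_{\Lambda_k}}\pi^k_{\Lambda_k}.\tag{5}$$
By (2) and (3), there is a constant $C_1$ such that
$$|X^k(\Lambda)|\le C_1\sum_{x\in\partial\Lambda}(e_x+\varepsilon^2)\qquad\text{if all sites of $\partial\Lambda$ have label $k$.}\tag{6}$$

## 4. The Peierls bound on the torus

### 4.1 Choice of the chemical potential

Let $P(h)=\log Z/(N|T|)$. This function is smooth in $(N,h)$, and $P''>0$. Its derivative $P'$ is the mean total density.

Under $\pi^k$ the species are independent, and $M_{ss}=0$, so $\pi^k(\langle\xi_\Lambda,K\xi_\Lambda\rangle)=0$. By (4) and Jensen's inequality, $P(h)\ge h|\rho^k|_1$ for every $k$. Put $\bar\rho=\frac12(|\rho^0|_1+|\rho^1|_1)$. Then
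$$P(h)-h\bar\rho\ge c|h| .$$

**Choose $h=h(N,L)$ to minimize the left side**, and let $\mu=w_T/Z$. Then $h$ is continuous in $N$, and the mean total density is $\bar\rho$. Lemma 3 gives $P(0)\le C\varepsilon$. Consequently
$$|h|\le C\varepsilon,\qquad Z\ge e^{-C\varepsilon N|T|},\qquad\mu(e_x)\le C\varepsilon .\tag{7}$$
The last bound follows from Lemma 3 with $\Gamma=T$ and Jensen's inequality.

We measure the distance from a single phase by
$$\Delta_k=\frac1{|T|}\sum_x\|\sigma-\rho^k\|_x,\qquad\Phi=\mu\big(\min_k\Delta_k\big).$$
For fixed $L$, $\Phi$ is continuous in $N$.

Let $\mathcal E_k$ be the event $\{\Delta_k=\min_j\Delta_j\}$. The total density is within $\min_j\Delta_j$ of $|\rho^0|_1$ on $\mathcal E_0$, and within $\min_j\Delta_j$ of $|\rho^1|_1$ off $\mathcal E_0$. Hence $|\mu(\mathcal E_0)-\frac12|\le C\Phi$. By spin symmetry,
$$\Phi\le\theta^4\quad\Longrightarrow\quad\mu(\mathcal E_k)\ge\frac1{3S}\quad\text{for all }k.\tag{8}$$

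### 4.2 A geometric fact

Let $G$ be a connected set of sites. Suppose $G$ is finite (in $\mathbb Z^d$) or lies in a cube of side at most $L/2$ (in $T$). Its *filling* $\hat G$ is the complement of the exterior component of $G^c$. For any other $G$, let $\hat G$ be the whole space.

In all cases $\operatorname{diam}\hat G\le|G|$. So at most $C^n$ connected sets of size $n$ have a given site in their filling.

**Lemma 4.** *Let $\mathcal B$ be a set containing all unlabelled sites. Suppose $y,y'$ are joined by a path such that $y,y'\notin\hat G$ for every component $G$ of $\mathcal B$ that the path meets. Then $y$ and $y'$ have the same label.*

*Proof.* If the path meets $G$, reroute it through $\partial\hat G$ between its first and last visits to $\hat G$. This is possible by (F3), and $\partial\hat G\subset\partial G$ is disjoint from $\mathcal B$. After finitely many such steps the path avoids $\mathcal B$, so the label is constant along it. $\square$

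### 4.3 The surface estimate

**Lemma 5.** *If $\Phi\le\theta^4$, then for every $k$ and every $\Lambda\subset T$,*
$$\log Z^k(\Lambda)\le\frac{|\Lambda|}{|T|}\log Z+C\theta^2N|\partial\Lambda|+\log3S .$$

*Proof.* Drop the superscript $k$. Put $X=X(\Lambda)$, $t=|\Lambda^c|/|T|$ and $\nu=\mu(\cdot\,|\mathcal E_k)$. The measure $\nu$ is invariant under lattice translations, and $\nu\le3S\mu$ by (8). Therefore
$$\nu(\|\xi\|_x)=\nu(\Delta_k)\le3S\theta^4 .\tag{9}$$
Cauchy–Schwarz and the bounded third moment give $\nu(\|\xi\|_x^2)\le C\theta^2$.

Let $\tilde\nu$ be the product of $e^{-H_\Lambda}\pi_\Lambda/Z(\Lambda)$ and $\nu_{\Lambda^c}$. By (2), and by independence in the case of $\tilde\nu$,
$$\nu(|X|)+\tilde\nu(|X|)\le C\theta^2|\partial\Lambda| .$$
Since $H_T=H_\Lambda+H_{\Lambda^c}+NX$, applying (F1) to $\tilde\nu$ gives
$$\log Z\ge\log Z(\Lambda)-\nu(H_{\Lambda^c})-\operatorname{Ent}(\nu_{\Lambda^c}|\pi_{\Lambda^c})-N\tilde\nu(X).$$
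Translation invariance gives
$$\nu(H_{\Lambda^c})=t\,\nu(H_T)-\tfrac N2\nu(X),\qquad\operatorname{Ent}(\nu_{\Lambda^c}|\pi_{\Lambda^c})\le t\operatorname{Ent}(\nu|\pi).$$

The second relation is Shearer's inequality. To prove it, order the sites and expand $\operatorname{Ent}(\nu|\pi)=\sum_xa_x$ by the chain rule. Since $\pi$ is a product measure, convexity gives $\operatorname{Ent}(\nu_A|\pi_A)\le\sum_{x\in A}a_x$ for every $A$. Now average over the translates $A$ of $\Lambda^c$.

Finally, (F1) gives
$$\nu(H_T)+\operatorname{Ent}(\nu|\pi)=-\log Z-\log\mu(\mathcal E_k)\le-\log Z+\log3S .$$
Combining the last four displays proves the lemma. $\square$

### 4.4 Contours

We define contours by an optimization, so that their cost automatically exceeds the boundary interaction (6). Write $e(A)=\sum_{x\in A}e_x$ and $\kappa=C_1/c_1$. For each configuration, let $B\subset T$ be the first maximizer, in some fixed order, of
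$$\Psi(B)=e(B)-\kappa\,e(\partial B)-\theta|B| .$$
The *contours* are the connected components of $B^+$.

**Lemma 6.** *There is a constant $C_2$ such that $e_x\le C_2\theta$ for all $x\notin B$. Every union $\Gamma$ of contours satisfies*
$$\kappa\,e(\Gamma\setminus B)\le e(\Gamma\cap B)-3^{-d}\theta|\Gamma| .\tag{10}$$

*Proof.* We have $\Gamma=(\Gamma\cap B)^+$ and $\Psi(B)=\Psi(B\cap\Gamma)+\Psi(B\setminus\Gamma)$. Maximality gives $\Psi(B\cap\Gamma)\ge0$, which implies (10).

For $x\notin B$, put $E_n=e(x^{+n}\setminus B)$. Then
$$0\ge\Psi(B\cup x^{+n})-\Psi(B)\ge E_n-\kappa(E_{n+1}-E_n)-\theta(2n+1)^d .$$
So $E_n\le\frac\kappa{1+\kappa}E_{n+1}+\theta(2n+1)^d$. The sequence $E_n$ is bounded, and iteration gives $e_x=E_0\le C_2\theta$. $\square$

Call $x$ *bad* if $e_x>C_2\theta$. Otherwise $x$ has a label $k$, and we call it *$k$-good*. These notions depend only on the configuration in $x^+$, so they also make sense in $\mathbb R^d$.

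For a nonempty $A\subset T$, let $\Gamma_A$ be the union of the contours whose filling meets $A$.

**Lemma 7.** *If $\Phi\le\theta^4$, then $\mu(|\Gamma_A|\ge|A|)\le p^{|A|}$.*

*Proof.* Fix $\Gamma\ne\emptyset$ and consider a configuration with $\Gamma_A=\Gamma$.

We first claim that no $y\in\partial\Gamma$ lies in the filling of a contour $G\not\subset\Gamma$. Otherwise, take a contour $G'\subset\Gamma$ adjacent to $y$. The set $G'\cup\{y\}$ is connected and disjoint from $G$, so it lies in $\hat G$. Then $\hat G\supset\hat G'$ meets $A$, a contradiction.

By Lemma 4 with $\mathcal B=B^+$, all sites of $\partial\Gamma$ in a given component of $\Gamma^c$ therefore have the same label. Let $\Lambda_k$ be the union of the components for which this label is $k$. Given $\Gamma$, there are at most $C^{|\Gamma|}$ possible partitions $(\Lambda_k)$. Fix one, and let $\chi=\rho^k$ on $\Lambda_k$.

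The sites of $\partial\Lambda_k$ lie in $\Gamma\setminus B$ and have label $k$. For $x\in\Gamma\cap B$ we have $x^+\subset\Gamma$, so $e_x(\sigma)=e_x(\sigma_\Gamma+\chi)$. Thus (6) and (10) give
$$\sum_k|X^k(\Lambda_k)|\le c_1\sum_xe_x(\sigma_\Gamma+\chi)-c\theta|\Gamma| .$$
Insert this bound in (5), and then drop all constraints on the configuration. By Lemma 3, Lemma 5 and (7), the probability of this $\Gamma$ and this partition is at most
$$e^{(C\varepsilon-c\theta)N|\Gamma|}\,\frac{\prod_kZ^k(\Lambda_k)}Z\le e^{(C\theta^2-c\theta)N|\Gamma|}.$$
Summing over partitions gives $\mu(\Gamma_A=\Gamma)\le p^{3|\Gamma|}$.

Let $G$ range over the connected sets whose filling meets $A$. Then
$$\mu(|\Gamma_A|\ge|A|)\le p^{2|A|}\prod_G\big(1+p^{|G|}\big)\le p^{2|A|}\exp\Big\{|A|\sum_{n\ge1}(Cp)^n\Big\}\le p^{|A|}.\qquad\square$$

### 4.5 Removing the hypothesis

**Proposition 8.** *For all $N\ge N_0$ and $L\ge10$, all $A\subset T$ and all $k$,*
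$$\mu(\text{all sites of $A$ are bad})\le p^{|A|},\qquad\mu\big(\|\sigma-\rho^k\|_0\le\theta\big)\ge\frac1{4S}.\tag{11}$$

*Proof.* Let $W$ be any random set outside which all sites have the same label. By (3), (7) and Cauchy–Schwarz,
$$\Phi\le C\sqrt\varepsilon+C\max_x\mu(x\in W)^{1/2}.\tag{12}$$
Fix $L$, and recall that $\sqrt\varepsilon=\theta^5$. We apply (12) twice.

First take $W=T$ if some site is unlabelled, and $W=\emptyset$ otherwise. By (7), $\mu(x\in W)\le C\varepsilon|T|$, so $\Phi\le C|T|^{1/2}\theta^5$. Hence $\Phi<\theta^4$ when $N$ is large enough in terms of $L$.

Next suppose that $N\ge N_0$ and $\Phi\le\theta^4$. By Lemma 4, we may take $W$ to be the union of the fillings of all contours. Lemma 7 with $A=\{x\}$ gives $\mu(x\in W)\le p$. Hence $\Phi\le C\theta^5<\theta^4$, with $C$ independent of $L$.

So the continuous function $N\mapsto\Phi/\theta^4$ is less than $1$ for large $N$ and never equals $1$ on $[N_0,\infty)$. It is therefore less than $1$ on this whole interval.

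If all sites of $A$ are bad, then $A\subset B$ and so $A\subset\Gamma_A$. Lemma 7 now gives the first bound in (11). The second follows from (8), (9) and Markov's inequality. $\square$

## 5. Infinite volume

Fix $N\ge N_0$. Choose a sequence $L\to\infty$ along which $h(N,L)$ converges, and call the limit $h$. This defines $\lambda_{\beta,\gamma}=\lambda_\beta+h/\beta$, and $h=O(\varepsilon)=O(\gamma^{1/2})$. From now on all DLR measures are at this parameter, and $\mathsf G_\Lambda(\cdot\,|q)$ denotes the Gibbs kernel in $\Lambda$.

The interaction is nonnegative. So on each bounded region the torus measures have densities at most $1$ with respect to the finite measure $\Pi$ with $z=ez_0$. By weak-$*$ compactness, a subsequence converges on all bounded local functions to a $\mathbb Z^d$-invariant probability measure $\mu_*$. It satisfies (11). It is DLR because the kernels have finite range and are continuous in $h$ in total variation, uniformly in the boundary condition.

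**Lemma 9.** *Every $\mathbb Z^d$-invariant DLR measure $\mu$ satisfies*
$$\mu(\text{all sites of $A$ are bad})\le2p^{|A|}\qquad\text{for all finite }A.$$

*Proof.* Let $Q$ be a large cube. We have $\mathsf G_Q(\cdot\,|q)\propto e^{-Y_q}\mathsf G_Q(\cdot\,|\emptyset)$, where $Y_q\ge0$ is the interaction with the exterior. For two such kernels $\mathsf G,\mathsf G'$,
$$\operatorname{Ent}(\mathsf G|\mathsf G')+\operatorname{Ent}(\mathsf G'|\mathsf G)=\mathsf G(Y'-Y)+\mathsf G'(Y-Y')\le\mathsf G(Y')+\mathsf G'(Y).$$
Average over boundary conditions drawn from $\mu$ and $\mu_*$. Convexity and the moment bounds give $\operatorname{Ent}(\mu_Q|\mu_{*,Q})\le CN|\partial Q|$.

Take $n$ disjoint translates $A_i$ of $A$ with $A_i^+\subset Q$, where $n$ is of order $|Q|$. Let $n_b$ be the number of them that are entirely bad. By (11), $\mu_*(2^{n_b})\le(1+p^{|A|})^n$. So (F1) gives
$$\mu(n_b)\log2\le np^{|A|}+CN|\partial Q| .$$
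Divide by $n$ and let $Q$ grow. $\square$

Let $\mu$ be a $\mathbb Z^d$-ergodic DLR measure. From now on $W$ denotes the union of the fillings of the components of the set of bad sites. By Lemma 9, these components are almost surely finite and $\mu(0\in W)\le Cp$.

By Lemma 4 and ergodicity, there is a deterministic $k$ such that almost surely all sites outside $W$ are $k$-good. We call $k$ the *type* of $\mu$. By (3) and the moment bounds, a measure of type $k$ satisfies
$$\mu(\|\sigma-\rho^k\|_0)\le C\sqrt\theta .\tag{13}$$

A measure of type $j\ne k$ gives probability at most $Cp$ to the event $\|\sigma-\rho^k\|_0\le\theta$. So the ergodic decomposition of $\mu_*$, together with (11), shows that **every type occurs**.

It remains to show that each type occurs only once. We need to know that a connected set cannot collect much of $W$, even if it is chosen after seeing the configuration.

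**Lemma 10.** *Let $q$ have an ergodic DLR law. Let $A$ be a random connected subset of a cube $Q$ that contains a fixed corner of $Q$. The dependence between $A$ and $q$ is arbitrary. Then, as $Q$ grows,*
$$\mathbb E|A\cap W|\le\frac CN\,\mathbb E|A|+o(|Q|).$$

*Proof.* Fix $n\ge1$ and tile $\mathbb Z^d$ by cubes of side $\ell=\lceil N\rceil^n$. For a finite set $\mathcal A$ of tiles, let $Y(\mathcal A)$ count the bad components of size $n$ contained in their union. Distinct components are disjoint, so Lemma 9 gives
$$\mathbb E\,2^{Y(\mathcal A)}\le\big(1+2p^n\big)^{C^n\ell^d|\mathcal A|}\le e^{|\mathcal A|}.$$
At most $C^j$ connected sets of $j$ tiles contain the tile of the fixed corner. Summing over all such sets, for a large constant $C'$,
$$\mathbb E\sum_{\mathcal A}2^{Y(\mathcal A)}e^{-C'|\mathcal A|}\le1 .$$
By Jensen's inequality, $\mathbb EY(\mathcal A)\le C\,\mathbb E|\mathcal A|$ for every *random* set $\mathcal A$ of this kind.

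Take for $\mathcal A$ the tiles meeting $A$, together with their neighbours. Cutting a walk around a spanning tree of $A$ into pieces of length $\ell$ shows that $|\mathcal A|\le C(|A|/\ell+1)$. These tiles contain every bad component of size $n$ whose filling meets $A$. So components of size $n$ contribute at most
$$Cn^d\big(N^{-n}\,\mathbb E|A|+1\big)$$
to $\mathbb E|A\cap W|$. By Lemma 9 they also contribute at most $(Cp)^n|Q|$. Sum the first bound over $n\le\log|Q|$ and the second over $n>\log|Q|$. $\square$

## 6. A local mixing estimate

Put $R=\lceil\log^2N\rceil$.

**Lemma 11.** *Let $x\in U\subset x^{+R}$. Suppose that $q$ and $q'$ agree on $x^{+R}\setminus U$, and that all sites of $x^{+R}$ are $k$-good for both. Then the marginals of $\mathsf G_U(\cdot\,|q)$ and $\mathsf G_U(\cdot\,|q')$ on the box $x$ differ in total variation by at most*
$$\eta:=C\sqrt\theta\,R^{3d/2}.$$

*Proof.* Write $\rho=\rho^k$ and $\xi=(\sigma-\rho)_U$. Functions and operators in this proof live on $U\times\{1,\dots,S\}$, and $o(1)$ refers to $N\to\infty$. Both kernels have the form
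$$\nu_\phi\propto\exp\big\{-\tfrac N2\langle\xi,K\xi\rangle-N\langle\xi,\phi\rangle\big\}\,\pi^k_U ,$$
where $\phi=K(\sigma-\rho)_{U^c}-h$ is computed from the boundary condition. By (2) and (3), the two fields $\phi_0,\phi_1$ are bounded by $\delta:=C\sqrt\theta$. Their difference $\psi=\phi_1-\phi_0$ vanishes on $x^{+(R-1)}$.

Let $f$ depend only on the box $x$, with $|f|\le1$. Along $\phi=\phi_0+t\psi$, $0\le t\le1$, we have
$$\frac d{dt}\nu_\phi(f)=-N\operatorname{Cov}(f,\langle\sigma,\psi\rangle).\tag{14}$$
We bound this covariance for fixed $t$, with all expectations taken under $\nu_\phi$. Identity (1) holds with $g=\rho e^{-u}$, where $u=K\xi+\phi\ge-C$.

*Step 1: $u$ is small.* The normalizing constant of $\nu_\phi$ is at least $1$, by Jensen's inequality. Moreover,
$$N|\langle\xi,\phi\rangle|\le\delta|q_U|+C\delta N|U| .$$
Embed $U$ in a large torus and put $\chi=\rho$ on $U^c$. Then (4) and Lemma 3 with $h=\delta$ give
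$$\mathbb E\exp\Big\{c_1N\sum_ye_y(\sigma_U+\chi)\Big\}\le e^{C\delta N|U|}.$$
So, outside an event of probability $e^{-\delta N}$, we have $\sum_ye_y\le C\delta|U|=o(1)$. All sites are then labelled, and by connectedness their label is $k$. By (2) and (3), $\|u\|_\infty=o(1)$ outside this event. The moment bounds give $\|\mathbb Eu\|_\infty=o(1)$ as well.

Put $v=u-\mathbb Eu$ and $m=\rho e^{-\mathbb Eu}=\rho+o(1)$. Since $v\ge-C$,
$$g=m-mv+\omega,\qquad|\omega|\le C\min(|v|,v^2).$$
Let $\zeta=\sigma-g$ on $U$. It has mean zero by (1). Subtracting the mean from $u=\phi+K(\zeta+g-\rho)$ gives
$$(1+Km)v=K\zeta+K(\omega-\mathbb E\omega).\tag{15}$$

*Step 2: the linear operator.* On $\mathbb R^d$, the operator $\rho^{-1}+K$ has Fourier symbol
$$(1-\hat V)\rho^{-1}+\hat V(\rho^{-1}+M),\qquad\hat V=\hat J^{\,2}\in[0,1].$$
Here $\rho^{-1}$ is a diagonal matrix, and $\rho^{-1}+M$ is the Hessian in Lemma 1. So $\rho^{-1}+K\ge c$. This bound persists on restricting to $U$ and replacing $\rho$ by $m$. Hence $1+Km=(m^{-1}+K)m$ has an inverse of norm at most $C$ on $L^2$.

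Conjugating by the weight $e^{a|r-x|}$ changes $1+Km$ by $O(a)$ in norm. So the inverse is also bounded in the weighted $L^2$ norm, for a small constant $a>0$. This is the Combes–Thomas argument.

*Step 3: the variance.* Write $D_\alpha Y=Y(q\cup\alpha)-Y(q)$. By (1), for bounded $\varphi$,
$$\mathbb E\big[Y\langle\zeta,\varphi\rangle\big]=\mathbb E\int\varphi(\alpha)\,g(\alpha)\,D_\alpha Y\,d\alpha .\tag{16}$$
Take $\varphi=K(\alpha',\cdot)$ and $Y=\langle\zeta,\varphi\rangle$. Adding a particle at $\alpha$ multiplies $g$ by $e^{-K(\cdot,\alpha)/N}$, so $|D_\alpha Y|\le C/N$. Thus $\mathbb E|K\zeta(\alpha')|^2\le C/N$.

By Step 1 and the moment bounds,
$$\mathbb E\|\omega\|_2^2\le o(1)\,\mathbb E\|v\|_2^2+C|U|e^{-\delta N/2}.$$
Invert $1+Km$ in (15) and absorb the $o(1)$ term. This gives
$$\mathbb E\|v\|_2^2\le C|U|/N,\qquad\text{and hence}\qquad\mathbb E\|\omega\|_1\le C|U|/N .\tag{17}$$

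*Step 4: the covariance.* By (16), $\operatorname{Cov}(f,\zeta)$ is a bounded density supported in the box $x$. Put $b=\operatorname{Cov}(f,v)$. Then (15) gives
$$(1+Km)b=K\operatorname{Cov}(f,\zeta)+K\operatorname{Cov}(f,\omega).$$
The first term on the right is bounded and supported in $x^+$. The second has $L^2$ norm at most $C|U|/N$, by (17) and Young's inequality. By Step 2, the $L^2$ norm of $b$ on the support of $\psi$ is at most
$$Ce^{-aR}+C|U|/N\le C|U|/N .$$
Since $\sigma=\zeta+m-mv+\omega$ and $\psi$ vanishes on the box $x$,
$$|\operatorname{Cov}(f,\langle\sigma,\psi\rangle)|=|\langle\operatorname{Cov}(f,\omega)-mb,\psi\rangle|\le C\delta|U|^{3/2}/N .$$
Integrating (14) over $t$ proves the lemma. $\square$

## 7. Uniqueness and the end of the proof

**Proposition 12.** *Two $\mathbb Z^d$-ergodic DLR measures $\mu,\mu'$ of the same type are equal and tail trivial.*

*Proof.* Let $Q$ be a large cube. We construct a coupling of $q\sim\mu$ and $q'\sim\mu'$.

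*The coupling.* Sample $q_{Q^c}$ and $q'_{Q^c}$ independently, and then reveal boxes of $Q$ one at a time. Let $E\subset Q$ be the set of sites revealed so far, and put
$$D=Q^c\cup\{y\in E:q_y\ne q'_y\}.$$
As long as some $x\in Q\setminus E$ is at distance exactly $R+1$ from $D$, take the first such $x$. Sample $(q_x,q'_x)$ from a maximal coupling of the marginals of $\mathsf G_{Q\setminus E}(\cdot\,|q)$ and $\mathsf G_{Q\setminus E}(\cdot\,|q')$. Then update $E$ and $D$.

When this process stops, let $O$ be the set of unrevealed sites at distance more than $R+1$ from $D$. The stopping rule implies $\partial O\subset E\setminus D$. So the two conditional laws on $O$ coincide, and we sample $q_O=q'_O$. Finally, sample the remaining boxes of each configuration from their conditional law.

By consistency of the kernels, at every stage the conditional law of $q$ given the joint history is $\mathsf G_{Q\setminus E}(\cdot\,|q)$. The same holds for $q'$. In particular, the marginals are $\mu$ and $\mu'$, and $q'$ is independent of $q_{Q^c}$.

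*Counting disagreements.* Using the final set $D$, put $A=Q\cap D^{+(2R+1)}$. Then $q=q'$ on $Q\setminus A$, and $x^{+R}\subset A$ for every $x\in E$. Also,
$$|A|\le CR^d\big(|\partial Q|+|D\cap Q|\big).\tag{18}$$
The set $A$ is connected. Indeed, it contains the inner boundary layer of $Q$, and each new point of $D$ is within distance $R+1$ of an earlier one.

Consider a step that reveals $x$, and put $U=x^{+R}\setminus E\subset Q$. The two configurations agree on $x^{+R}\setminus U$. The conditional law of $q_x$ is the conditional average of the marginals of $\mathsf G_U(\cdot\,|q)$, and similarly for $q'$. Let $W,W'$ be the sets of Section 5 for $q,q'$. Lemma 11 gives
$$\mathbb P(q_x\ne q'_x\mid\text{history})\le\eta+\mathbb P\big(x^{+R}\text{ meets }W\cup W'\mid\text{history}\big).$$
Summing over the steps,
$$\mathbb E|D\cap Q|\le\eta\,\mathbb E|A|+CR^d\,\mathbb E|A\cap(W\cup W')| .$$
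Together with (18) and Lemma 10, this yields
$$\mathbb E|A|\le CR^{2d}(\eta+1/N)\,\mathbb E|A|+o(|Q|).$$
The coefficient on the right is at most $\frac12$ for $N\ge N_0$. Hence $\mathbb E|A|=o(|Q|)$ as $Q$ grows.

*Conclusion.* Let $f$ be bounded and local, and let $\tau_x$ denote translation by $x$. We have shown that
$$\sum_{x\in Q}\mathbb E|f(\tau_xq)-f(\tau_xq')|=o(|Q|).$$
Condition on the tail $\sigma$-field $\mathcal T$ of $q$, which is independent of $q'$. By Jensen's inequality and translation invariance, each summand is at least
$$\mu\big(|\mu(f|\mathcal T)-\mu'(f)|\big).$$
This quantity does not depend on $Q$, so it vanishes. Thus $\mu(f|\mathcal T)=\mu'(f)$ almost surely for every bounded local $f$. It follows that $\mu=\mu'$ and that $\mathcal T$ is trivial. $\square$

**Proof of the Theorem.** By Section 5 and Proposition 12, there is exactly one $\mathbb Z^d$-ergodic DLR measure $\mu^k$ of each type $k=0,\dots,S$. Each is tail trivial, and therefore extremal. By (F2), every $\mathbb Z^d$-invariant DLR measure is a convex combination of the $\mu^k$. This proves (2) of the Theorem.

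By (13), the spin densities of $\mu^k$ are within $C\sqrt\theta$ of $\rho^k$. Undoing the rescaling proves (3) of the Theorem. It also shows that the $\mu^k$ have pairwise different density vectors.

Finally, apply to $\mu^k$ a translation by any vector of $\mathbb R^d$, or a spin permutation that fixes $\rho^k$. The result is again a $\mathbb Z^d$-ergodic DLR measure, and its densities are still within $C\sqrt\theta$ of $\rho^k$. It must therefore be $\mu^k$. This proves (1) and (4) of the Theorem. $\blacksquare$
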